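# A Single Conservation Law Selects the Jain Fluids and Their $W_{1+\infty}$ Symmetry

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cappelli, Trugenberger and Zemba obtained the Jain series $\nu=m/(mp\pm1)$ by postulating that the edge theory has $W_{1+\infty}$ symmetry and is a minimal model. We replace both postulates by the existence of one local charge, of spin three or more, that survives tunnelling at impurities. We classify such charges for Abelian edges with any $K$ matrix, any velocities and density interactions, and modes moving in either direction. They exist only for simply laced root systems, for free fermions and for the sine-Gordon model. Among the hierarchical states with three or more levels, only the Jain fluids admit one that involves the neutral modes. This charge belongs to $W_{1+\infty}$ at $c=m$, and the minimal model is the space of multiplets left intact by the impurities.

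## 1. Introduction

The most prominent plateaus of the fractional quantum Hall effect occur at the filling fractions

$$\nu=\frac{m}{mp\pm1},\qquad p\ \text{even}. \tag{1.1}$$

Composite fermions account for them microscopically [1]. At long distances a Hall fluid is described by its edge theory [2], and the Abelian edge theories allow many more fractions. One would like to know which property of the edge singles out (1.1).

Cappelli, Trugenberger and Zemba gave an answer based on symmetry [3,4]. They assumed that the edge carries the algebra $W_{1+\infty}$ of quantum area-preserving diffeomorphisms, and that only its fully degenerate representations occur. The resulting *minimal models* reproduce (1.1). The first assumption imposes infinitely many generators, and the second is offered as a principle of stability. They left open whether the remaining plateaus form a second generation of such models.

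Here we make neither assumption. We take an arbitrary Abelian edge and let impurities transfer electrons among its channels. We then ask whether even one local conservation law, beyond charge and energy, is compatible with these processes. The answer is a classification, valid for all spins and all edge Hamiltonians quadratic in the densities. It has three consequences when the tunnelling connects all channels.

i) For three or more channels, a higher-spin charge involving the neutral modes forces the neutral lattice to be a root lattice. If the spin is three and the velocities are not all equal, it is the root lattice of $SU(m)$.

ii) In the Haldane–Halperin hierarchy [5] with three or more levels, such a charge exists, for some Hamiltonian, exactly at the fractions (1.1). For two levels the same holds with a conserved field in place of a charge.

iii) On the Jain edges, the $W_{1+\infty}$ algebra and the reduced spectrum of the minimal models then follow.

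## 2. Local charges of an edge with impurities

**The clean edge**

An Abelian edge with $m\ge2$ channels is specified by an integer matrix $K$, a charge vector, and a positive matrix $V$ of velocities and interactions [2]. Diagonalizing $K$ and $V$ together gives $m$ free modes, with velocities $v\neq0$ of either sign. Let $\mathfrak h=\mathbb R^m$ be their span, with the Euclidean product $u\cdot w$ that makes them orthonormal. The symbol $\perp$ always refers to this product. We write

$$\mathfrak h=\bigoplus_v\mathfrak h_v,\qquad \langle u,w\rangle=u\cdot\eta w,\qquad \eta=\operatorname{sign}v\ \text{ on }\mathfrak h_v . \tag{2.1}$$

A vector lying in a single velocity space $\mathfrak h_v$ is called a *normal mode*.

The local vertex operators $O_\alpha$ are labelled by a lattice $\Gamma\subset\mathfrak h$, whose Gram matrix for $\langle\ ,\ \rangle$ is $K$. The operator $O_\alpha$ has scaling dimension $|\alpha|^2/2$, spin $\langle\alpha,\alpha\rangle/2$ and electric charge $\chi\cdot\alpha$, for a fixed vector $\chi$. The *neutral lattice* $\Gamma_0=\Gamma\cap\chi^\perp$ is even, because neutral operators are bosons.

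At a fixed position, all modes have the same correlations in time, whichever way they move. With $z=it$, the currents obey

$$a_u(z)\,a_w(z')\sim\frac{u\cdot w}{(z-z')^2}. \tag{2.2}$$

The operators at that position are therefore described by the usual free-boson vertex algebra [6]. Let $F$ be the space of normal-ordered polynomials in the currents and their derivatives. Let $F_\alpha=F|\alpha\rangle$ be the Fock space whose lowest state corresponds to $O_\alpha$. For a subspace $E\subset\mathfrak h$, the spaces $F(E)$ and $F_\alpha(E)$ use only the currents of $E$, and $F^+(E)$ consists of the polynomials without constant term.

The time derivative is $\partial=\sum_v\partial_v$, where $\partial_v$ acts on the modes of velocity $v$. The space derivative is proportional to $D=\sum_v\partial_v/v$.

The operator $\partial$ is injective on $F^+(E)$. It is also injective on $F_\alpha(E)$ for $\alpha\ne0$, where it contains multiplication by $a_\alpha$. Being graded and bounded below, these spaces are *free* $\mathbb C[\partial]$-modules.

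**Local charges**

A density $q\in F$ is conserved if it obeys a continuity equation, $\partial q\in DF$.

**Lemma 1.** *Up to a constant and a space derivative, a conserved density is a sum $\sum_v q_v$ with $q_v\in F^+(\mathfrak h_v)$.*

*Proof.* The space $F$ is the direct sum of the spaces $F_I=\bigotimes_{v\in I}F^+(\mathfrak h_v)$, where $I$ runs over sets of velocities. Each $F_I$ is free over $\mathbb C[\partial_v:v\in I]$. If $|I|\ge2$, the linear forms $\partial$ and $D$ are coprime in this ring. Then $\partial q_I\in DF_I$ implies $q_I\in DF_I$. ∎

Since $q_v$ depends only on $t-x/v$, its space integral is proportional to its time integral. After absorbing constants in the $q_v$, the charge $Q$ acts on local operators as the residue $q_{(0)}=\oint q(z)\,dz/2\pi i$. It depends only on the class of $q$ modulo $\partial F$, and we write $\equiv$ for equality of classes. The charge is a derivation of operator products, commutes with $\partial$, and annihilates the vacuum $|0\rangle$.

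All our conditions are homogeneous. We therefore take $q$ of definite scaling dimension $s+1$, called the *spin* of $Q$.

We say that $Q$ *splits along* $E$ if

$$q\equiv q'+q'',\qquad q'\in F(E),\quad q''\in F(E^\perp). \tag{2.3}$$

A vector *straddles* this splitting if its components in $E$ and $E^\perp$ are both nonzero. By Lemma 1, a conserved charge splits along every sum of velocity spaces.

**Protected charges**

An impurity at $x$ adds $\xi\,O_\alpha(x)+\text{h.c.}$ to the Hamiltonian $H$, with $\alpha\in\Gamma_0$. Suppose that $Q$ extends to a conserved quantity $Q+\xi Y+\dots$, where $Y$ is a local operator at $x$. The first order in $\xi$ gives $[Q,O_\alpha]=[H,Y]$, that is,

$$Q|\alpha\rangle\in\partial F_\alpha . \tag{2.4}$$

This is Zamolodchikov's criterion [7], applied to a point defect. For extended disorder with arbitrary profile $\xi(x)$, it must hold at each point.

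Let $S\subset\Gamma_0$ be the set of tunnelling processes. A conserved charge is called *protected* if (2.4) holds for all $\alpha\in S$. Since (2.4) is a necessary condition, excluding protected charges also excludes exact conservation laws of the above form.

Throughout, we make three assumptions on $S$:

i) $S=-S$, as hermiticity requires, and its elements are primitive vectors of $\Gamma_0$.

ii) $\langle\alpha,\alpha\rangle\neq0$ for $\alpha\in S$. A null process is Haldane's instability, which can remove a pair of modes [8].

iii) $S$ is *connected*: it is not the union of two nonempty subsets that are orthogonal for $\langle\ ,\ \rangle$. A disconnected set can be treated one component at a time.

## 3. Existing theories and known charges

**Symmetry and disorder at the edge**

The minimal models of [3,4] rest on the representation theory of $W_{1+\infty}$ [9,10]. Their spectrum can be obtained from the chiral boson theory by adding a projection term to the Hamiltonian [11]. The $SU(m)$ symmetry of the Jain matrices was noticed by Read [12], and Hall lattices with root-lattice symmetry were classified in [13].

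Kane, Fisher and Polchinski solved the disordered Jain edge at the point where the charge mode decouples and all neutral modes have the same velocity [14]. We call this the *Kane–Fisher point*. Moore and Wen studied the random fixed points of other edges by the renormalization group [15]. These works exhibit symmetric points. They do not determine which conservation laws a general edge can have.

**Higher-spin charges**

That a higher-spin charge severely restricts interactions is the idea behind the theorems of Coleman–Mandula and Maldacena–Zhiboedov [16], and behind the analogous result for defect scattering [17]. Lemmas 3 and 4 below are in this spirit.

The closest classification known to us is due to Litvinov and Spodyneiko [18]. They determine the bases of screening vectors that commute with a spin-three *field*, in a theory with one velocity. We require only a *charge*, of any spin, and allow any velocities. Our sets of vectors are symmetric and lie in an integral lattice.

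Conserved charges of particular two-channel edges with *uniform* tunnelling have been studied in [19]. The second of these papers uses a free-module argument similar to that of Lemma 1.

**Three families of protected charges**

The following examples are known.

*Casimir algebras.* Suppose that $S$ lies in one velocity space and that $|\alpha|^2=2$ for all $\alpha\in S$. The residues of the $O_\alpha$ generate a simple Lie algebra $\mathfrak g$ of type $A$, $D$ or $E$. Its invariants in the lattice vertex algebra of $\mathbb ZS$ form the Casimir algebra $\mathcal W(\mathfrak g)$, with $c=\operatorname{rank}\mathfrak g$ [20]. Skew-symmetry of the operator product gives

$$q_{(0)}|\alpha\rangle=-(O_\alpha)_{(0)}\,q\quad\text{modulo }\partial F_\alpha . \tag{3.1}$$

Hence every density in $\mathcal W(\mathfrak g)$ gives a protected charge. For $\mathfrak{sl}_m$ with $m\geq3$, the cubic Casimir gives one of spin three.

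*Free fermions.* For a unit vector $e$, the fields $\psi=O_e$ and $\bar\psi=O_{-e}$ form a Weyl fermion. We use only their bilinears, so $e$ need not lie in $\Gamma$. The density $V^s_e=\,:\!\partial^s\psi\,\bar\psi\!:$ belongs to $F(\mathbb Re)$, and its charge acts by

$$|e\rangle\mapsto\partial^s|e\rangle,\qquad |{-e}\rangle\mapsto-(-\partial)^s|{-e}\rangle . \tag{3.2}$$

Let $e_1,\dots,e_n$ be orthonormal normal modes. On two-fermion states, $\partial$ acts as multiplication by $y_1+y_2$, where $y_l$ stands for the derivative of the $l$-th fermion. The charge of $\sum_iV^s_{e_i}$ acts as $y_1^s-(-y_2)^s$ on $|e_i-e_j\rangle$, and as $y_1^s+y_2^s$ on $|e_i+e_j\rangle$ and $|2e_i\rangle$. It is thus protected against $e_i-e_j$ for all $s$, and against the other two processes for odd $s$. Free-fermion solutions of disordered bilayer edges are discussed in [21].

*Sine-Gordon.* Let $S=\{\pm\alpha\}$, with $\alpha$ a normal mode, and let $a$ be the unit current along $\alpha$. The quantum sine-Gordon charges [22] are protected. The first nontrivial one has density

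$$a^4+\Big(|\alpha|^2+\frac4{|\alpha|^2}-6\Big)(\partial a)^2 . \tag{3.3}$$

Indeed, $O_{\pm\alpha}$ is a primary field of weight one for $T_\pm=\tfrac12a^2\pm\kappa\,\partial a$, with $\kappa=|\alpha|/2-1/|\alpha|$. Both normal products $4(T_\pm T_\pm)$ equal (3.3) modulo derivatives.

## 4. Classification of the protected charges

Call $u\in\mathfrak h$ *inert* if $Qa_u=0$. By Lemma 2 below, this means that $Q$ does not depend on the current $a_u$. We call $Q$ *active* if some $\alpha\in S$ is not inert.

**Theorem.** *Let $Q$ be an active protected charge of spin $s+1\ge3$. Then all vectors of $S$ are made of modes moving in one and the same direction, and at least one of the following holds.*

*(A) $S$ lies in one velocity space and consists of roots generating a simple Lie algebra $\mathfrak g$ of type $A$, $D$ or $E$. The density can be chosen in $\mathcal W(\mathfrak g)\otimes F(S^\perp)$.*

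*(B) There are orthonormal normal modes $e_1,\dots,e_n$, with $n\ge2$, such that*

$$S\subset\{\pm e_i\pm e_j,\ \pm2e_i\},\qquad q\equiv c\sum_{i=1}^nV^s_{e_i}+q'' . \tag{4.1}$$

*Here $c\neq0$, and $q''$ involves only currents orthogonal to all $e_i$. The lattice $\mathbb ZS$ is $A_{n-1}$ or $D_n$. If the spin is odd, then $S\subset\{e_i-e_j\}$ and the lattice is $A_{n-1}$.*

*(C) $S=\{\pm\alpha\}$, where $\alpha$ is a normal mode with $|\alpha|^2\ge4$, and $Q$ splits along $\mathbb R\alpha$.*

All three cases occur, by section 3. The proof has two main ingredients. A tunnelling process can join two parts of a split charge only if both parts are free fermions. A process of dimension two or more forces the charge to split.

**Inert directions**

**Lemma 2.** *One has $Qa_u=\partial(\delta q/\delta a_u)$. For spin at least two, the density can be chosen in $F(N^\perp)$, where $N$ is the space of inert vectors.*

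*Proof.* Let $u$ be a unit vector, and let $u_n$ be the modes of $a_u$. Skew-symmetry gives

$$Qa_u=\sum_{n\ge1}(-1)^{n+1}\,\partial^n\,\frac{u_nq}{n!} .$$

The operator $u_n/n!$ is the partial derivative with respect to $\partial^{n-1}a_u$. This proves the formula.

Let $d_E$ count the degree in the currents of $E$, and let $u^{k}$ be an orthonormal basis of $E$. Integration by parts gives

$$d_E\,q\equiv\sum_k a_{u^k}\,\frac{\delta q}{\delta a_{u^k}} . \tag{4.2}$$

For $E=N$, the variational derivatives are constants of positive dimension, so they vanish. Since $d_N$ commutes with $\partial$, every component of $q$ of positive $N$-degree is a total derivative. ∎

**Fermion directions**

**Lemma 3.** *Let $s\ge2$ and $\beta\ne0$, and suppose that $Q|{\pm\beta}\rangle=c(\pm\beta)\,\partial^s|{\pm\beta}\rangle$. Then $c(-\beta)=-(-1)^sc(\beta)$. If $c(\beta)=0$, then $\beta$ is inert. Otherwise $|\beta|=1$, and $\beta$ is inert for the density $q-c(\beta)V^s_\beta$.*

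*Proof.* Put $\lambda=|\beta|^2$, $c=c(\beta)$ and $c'=c(-\beta)$. Expand

$$O_\beta(z)|{-\beta}\rangle=\sum_{k\ge0}z^{k-\lambda}P_k,\qquad P_0=|0\rangle,\quad P_1=a_\beta, \tag{4.3}$$

where $P_k$ has dimension $k$. Apply $Q$, and use $O_\beta(z)\,\partial=(\partial-\partial_z)\,O_\beta(z)$:

$$\sum_kz^{k-\lambda}\,QP_k=\big[c\,\partial_z^s+c'(\partial-\partial_z)^s\big]\sum_kz^{k-\lambda}P_k . \tag{4.4}$$

The left side has no component of dimension $\le s$, because $Q|0\rangle=0$.

The component of dimension zero gives $c+(-1)^sc'=0$. The bracket thus equals $c\,[\partial_z^s-(\partial_z-\partial)^s]$. The component of dimension two then gives

$$c\,s\,\big(\partial_z^{s-1}z^{1-\lambda}\big)\,\partial a_\beta=0 .$$

If $c\ne0$, the number $1-\lambda$ must be one of $0,1,\dots,s-2$. As $\lambda>0$, we get $\lambda=1$.

If $c=0$, equation (4.4) gives $QP_1=0$, so $\beta$ is inert. If $c\neq0$, subtract $cV^s_\beta$. By (3.2), this reduces the problem to the case $c=0$. ∎

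A vector $e$ that satisfies the hypothesis of Lemma 3 with $c(e)\ne0$ is called a *fermion direction* of $Q$. It has three properties.

- It is not inert, since a density in $F(e^\perp)$ would annihilate $|e\rangle$.
- The charge splits along $\mathbb Re$, by Lemmas 2 and 3.
- It straddles no splitting of $Q$.

To see the last point, suppose that $e=e'+e''$ straddles (2.3). Then $Q|e\rangle$ is a sum of two terms, each exciting only one factor of $F_{e'}(E)\otimes F_{e''}(E^\perp)$. But $(\partial'+\partial'')^s|e\rangle$ contains the nonzero mixed term $s\,\partial'|e'\rangle\otimes\partial''^{\,s-1}|e''\rangle$.

It follows that fermion directions are normal modes, and that any two of them are parallel or orthogonal.

**Tunnelling across a splitting**

**Lemma 4.** *Let $Q$ be protected, with $s\ge2$, and let $\alpha\in S$ straddle a splitting of $Q$. Then either both components of $\alpha$ are inert, or they are $e$ and $-e'$, where $e,e'$ are fermion directions with $c(e)=c(e')$.*

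*Proof.* Write $\alpha=\alpha'+\alpha''$. Choose homogeneous bases $B'$ and $B''$ of the free modules $F_{\alpha'}(E)$ and $F_{\alpha''}(E^\perp)$, containing $|\alpha'\rangle$ and $|\alpha''\rangle$ respectively. Since $\partial=\partial'+\partial''$, the quotient $F_\alpha/\partial F_\alpha$ is a free $\mathbb C[y]$-module with basis $b'\otimes b''$. On it, $\partial'=y$ and $\partial''=-y$.

Expand

$$q'_{(0)}|\alpha'\rangle=\sum_{b'}f_{b'}(\partial')\,b',\qquad q''_{(0)}|\alpha''\rangle=\sum_{b''}g_{b''}(\partial'')\,b'' .$$

Condition (2.4) becomes

$$\sum_{b'}f_{b'}(y)\;b'\otimes|\alpha''\rangle+\sum_{b''}g_{b''}(-y)\;|\alpha'\rangle\otimes b''=0 . \tag{4.5}$$

The two sums share only the basis element $|\alpha'\rangle\otimes|\alpha''\rangle$, so all other coefficients vanish. By homogeneity,

$$Q|\alpha'\rangle=c\,\partial^s|\alpha'\rangle,\qquad Q|\alpha''\rangle=-(-1)^sc\,\partial^s|\alpha''\rangle$$

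for some constant $c$. The same argument applies to $-\alpha\in S$. Lemma 3 therefore applies to both components, and it gives $c(-\alpha'')=c(\alpha')=c$. ∎

**Processes of higher dimension**

**Lemma 5.** *Let $|\alpha|^2=2k\ge4$ be an even integer, and let $R_\pm=(O_{\pm\alpha})_{(0)}$.*

*a) If $X\in F$ and $R_\pm X=0$, then $X\in F(\alpha^\perp)$.*

*b) If (2.4) holds for $\pm\alpha$, then $Q$ splits along $\mathbb R\alpha$.*

*Proof.* We work in the lattice vertex algebra of $\mathbb Z\alpha$, tensored with $F(\alpha^\perp)$. Let $a$ be the unit current along $\alpha$.

a) The commutator $[R_+,R_-]$ is the residue of the field $R_+|{-\alpha}\rangle$. Up to a sign, this field is the polynomial $P_{2k-1}$ of (4.3), with $\beta=\alpha$. It is a nonzero multiple of $a^{2k-1}$, plus terms of lower degree in $a$ and its derivatives.

By Wick's theorem, the residue raises this degree by at most $2k-3$. The part that attains the bound comes from a single contraction with $a^{2k-1}$. It is a nonzero multiple of the derivation $\mathcal L$ defined by

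$$\mathcal L(\partial^ja)=\partial^{j+1}(a^{2k-2}),\qquad \mathcal L=0\ \text{ on }F(\alpha^\perp).$$

Hence the component $X_{\rm top}$ of highest degree obeys $\mathcal LX_{\rm top}=0$.

Suppose that this degree is positive, and let $\partial^ja$ be the highest derivative in $X_{\rm top}$. The coefficient of $\partial^{j+1}a$ in $\mathcal LX_{\rm top}$ is

$$(2k-2)\,a^{2k-3}\,\frac{\partial X_{\rm top}}{\partial(\partial^ja)}\neq0 ,$$

a contradiction. So $X$ does not involve $a$.

b) The commutator $[Q,R_\pm]$ is the residue of the total derivative $Q|{\pm\alpha}\rangle$, so it vanishes. For $u\perp\alpha$ we have $R_\pm a_u=0$, and hence $R_\pm Qa_u=0$. By part a) and Lemma 2, $\delta q/\delta a_u$ lies in $F(\alpha^\perp)$.

Equation (4.2), with $E=\alpha^\perp$, now shows that the components of $q$ involving both $a$ and the other currents are total derivatives. ∎

**Proof of the theorem**

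*Step 1: no vector of $S$ is inert, and all have the same chirality.*

Let $\alpha\in S$ be non-inert. The charge splits along the space of right-moving modes. If $\alpha$ straddled this splitting, Lemma 4 would give two unit components of opposite chirality. Then $\langle\alpha,\alpha\rangle=0$, which is excluded. Hence $\eta\alpha=\pm\alpha$.

Let $\beta\in S$ satisfy $\langle\alpha,\beta\rangle\ne0$, so that $\alpha\cdot\beta\neq0$. Suppose that $\beta$ is inert. Then $Q$ splits along $\mathbb R\beta$, and $\alpha$ straddles this splitting. By Lemma 4, either $\alpha$ is inert or a multiple of $\beta$ is a fermion direction. Both are impossible.

So $\beta$ is not inert, and it has the chirality of $\alpha$. Connectedness extends this to all of $S$. In particular, the Euclidean products on $S$ are integers, and the squared norms are even.

*Step 2: some vector of $S$ straddles some splitting of $Q$.*

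Let $\pm e_1,\dots,\pm e_n$ be the fermion directions that are not orthogonal to $S$. By Lemma 4, $n\geq2$. The $e_i$ are orthonormal normal modes. Lemmas 2 and 3 give

$$q\equiv\sum_ic(e_i)\,V^s_{e_i}+q'' ,$$

where $q''$ involves only currents orthogonal to all $e_i$.

Let $\beta\in S$ satisfy $\beta\cdot e_i\ne0$. Either $\beta=ke_i$, or $\beta$ straddles the splitting along $\mathbb Re_i$. In the second case, Lemma 4 gives $\beta=\pm e_i\pm e_j$. By connectedness, every element of $S$ has one of these two forms. Moreover, the vectors of the second form are the edges of a connected graph on $\{1,\dots,n\}$.

Choose the signs of the $e_i$ so that the edges of a spanning tree are differences $e_i-e_j$. Lemma 4 then shows that all $c(e_i)$ equal one constant $c$. If $e_i+e_j\in S$, it also gives $c=c(-e_j)=-(-1)^sc$, so $s$ is odd.

Now let $ke_i\in S$, with $k>0$. Its product with an edge at $i$ is $\pm k$, so $k$ is an integer. It is even, because $k^2$ is.

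The states made of exactly $k$ fermions $\psi_i$, and no other excitation, form a direct summand of $F_{ke_i}$ stable under $Q$ and $\partial$. They are the antisymmetric polynomials in $y_1,\dots,y_k$, and $|ke_i\rangle$ is the Vandermonde determinant. On them $\partial$ acts as $\sum y_l$, and $Q$ acts as $c\sum y_l^s$. Since $\sum y_l$ does not divide the Vandermonde determinant, (2.4) requires that it divide $\sum y_l^s$.

For $k\ge3$ this fails at the point $(1,1,-2,0,\dots,0)$, because $2+(-2)^s\ne0$. For $k=2$ it requires odd $s$.

Finally, the spanning tree generates $A_{n-1}$. Adding any vector $e_i+e_j$ or $2e_i$ gives $D_n$, where $D_2=A_1\oplus A_1$. This is case (B).

*Step 3: no vector of $S$ straddles any splitting of $Q$.*

Every $\alpha\in S$ is then a normal mode. By connectedness, $S$ lies in one velocity space.

Suppose that some $\alpha\in S$ has $|\alpha|^2\ge4$. By Lemma 5, $Q$ splits along $\mathbb R\alpha$, so every element of $S$ is parallel or orthogonal to $\alpha$. Connectedness and primitivity give $S=\{\pm\alpha\}$. This is case (C).

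Otherwise all vectors of $S$ have squared norm two and integer products. They generate an irreducible simply laced root system, and their residues generate the corresponding algebra $\mathfrak g$.

Let $\mathcal V$ be the lattice vertex algebra of $\mathbb ZS$, tensored with $F(S^\perp)$. By (2.4) and (3.1), the class of $q$ in $\mathcal V/\partial\mathcal V$ is $\mathfrak g$-invariant. The action of $\mathfrak g$ commutes with $\partial$ and is completely reducible on each finite-dimensional graded piece. The class therefore has an invariant representative, which lies in $\mathcal W(\mathfrak g)\otimes F(S^\perp)$. This is case (A). ∎

The argument of the last paragraph uses only that $S$ consists of roots of one chirality. It does not use the velocities.

## 5. The Jain fluids as $W_{1+\infty}$ minimal models

From now on, $S$ generates $\Gamma_0$: the impurities can transfer electrons between any two channels, possibly in several steps. A charge is then active exactly when it involves the neutral modes, that is, when it is not a functional of $a_\chi$ alone.

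**Low spins and the charge mode**

These cases are immediate.

At spin one, $q=a_u$, and (2.4) gives $u\perp S$. So $Q$ is the electric charge.

At spin two, $q\equiv\tfrac12\,a\cdot Ba$, where the symmetric matrix $B$ preserves the velocity spaces. Condition (2.4) says that every $\alpha\in S$ is an eigenvector of $B$. Since $B$ is also self-adjoint for $\langle\ ,\ \rangle$, connectedness makes the eigenvalues equal. So $Q$ is a multiple of the energy plus an inactive charge.

The inert space of a conserved charge is the sum of its intersections with the $\mathfrak h_v$, by Lemma 1. Hence nonzero inactive charges of spin at least two exist only if $\chi$ is a normal mode, that is, if the charge mode decouples.

**The neutral lattice**

**Corollary 1.** *Suppose that the edge has an active protected charge of spin at least three.*

*a) If $m\ge3$, then $\Gamma_0$ is definite. Up to the sign of the form, it is a root lattice of type $A$, $D$ or $E$.*

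*b) If the spin is three and the $m$ velocities are not all equal, then $\Gamma_0=\pm A_{m-1}$.*

*Proof.* Part a) is the theorem, since case (C) requires $m=2$. For part b), we go through the three cases.

In case (B), an odd spin gives $A_{m-1}$.

In case (C), the part of $q$ along $\alpha$ is a nonzero multiple of $a^3$, modulo derivatives. Its residue maps $|\alpha\rangle$ to a multiple of $(a^2+|\alpha|\,\partial a)|\alpha\rangle$. The only total derivative at this level is $(|\alpha|\,a^2+\partial a)|\alpha\rangle$. The two are proportional only for $|\alpha|=1$, so this case does not occur.

In case (A), $\chi^\perp$ is a whole velocity space, so $Q$ splits along it. The neutral part of $q$ is a nonzero class invariant under the Weyl group of $\mathfrak g$. Modulo derivatives, it is the sum of a cubic form in the currents and a term $b_{ij}\,a_i\partial a_j$ with $b$ antisymmetric. An irreducible Weyl group has no invariant antisymmetric form. It has a cubic invariant only in type $A_r$ with $r\ge2$ [23]. ∎

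The condition on the velocities is needed. If they are all equal, the product of $a_\chi$ and the neutral stress tensor gives a protected spin-three charge for every simply laced $\mathfrak g$.

When $\Gamma_0=\pm A_{m-1}$, one can add a neutral vector to an electron so that its neutral part is a fundamental weight $\omega_k$, with $\omega_0=0$. If the electron then has spin $\ell/2$,

$$\nu^{-1}=\ell\mp\frac{k(m-k)}m .$$

The values $k=1,m-1$ give (1.1). The other values give known $SU(m)$-symmetric lattices, as in [13]. We now show that the hierarchy produces only the first possibility.

**The hierarchy**

A Haldane–Halperin state with $m$ levels has a basis $b_1,\dots,b_m$ of $\Gamma$, in which $b_1$ has unit charge and the other vectors are neutral. The matrix $K$ is tridiagonal, with off-diagonal entries $\pm1$ and diagonal $(p_1,\dots,p_m)$. Here $p_1$ is odd, and the other $p_j$ are even and nonzero [5,15]. The filling fraction is

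$$\nu^{-1}=p_1-\cfrac1{p_2-\cfrac1{p_3-\cdots}} . \tag{5.1}$$

The set $\{\pm b_2,\dots,\pm b_m\}$ satisfies all our assumptions on $S$, but the next statement allows any choice.

**Corollary 2.** *For a hierarchical state with $m\ge3$ levels, the following are equivalent.*

*i) For some $V$ and some $S$ generating $\Gamma_0$, there is an active protected charge of spin at least three.*

*ii) The state is a Jain fluid: in a suitable basis of electrons, $K_{ij}=\pm\delta_{ij}+p$ with $p$ even, and $\nu=m/(mp\pm1)$.*

*Proof.* Assume i), and put $r=m-1\geq2$. By Corollary 1, $\Gamma_0$ is definite, so $p_2,\dots,p_m$ have a common sign. Also, $|\det\Gamma_0|$ is either $r+1$ or at most $4$.

If all these $|p_j|$ equal $2$, the determinant has absolute value $r+1$. Raising the $i$-th of them from $2$ to $4$ adds $2i(r+1-i)\ge2r$, and further increases add more. The result is at least $3r+1$, which exceeds both $r+1$ and $4$. Hence $p_2=\dots=p_m=\pm2$.

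Choose the signs of the neutral basis vectors so that $\langle b_j,b_{j+1}\rangle=\mp1$. The electrons $b_1+\dots+b_j$, for $j=1,\dots,m$, then have Gram matrix $\pm\delta_{ij}+p$, with $p=p_1\mp1$. Equation (5.1) gives $\nu^{-1}=p\pm1/m$.

Conversely, on a Jain edge take $S$ to be the roots of $\Gamma_0$, and take $V$ at the Kane–Fisher point. The cubic Casimir of section 3 is an active protected charge. ∎

With two levels, every state has the sine-Gordon charges when its charge mode decouples. The Jain states are then distinguished by a *protected field*. By this we mean a field $X\in F(\mathfrak h_v)$ annihilated by the residues of $O_{\pm\alpha}$, so that all its Fourier modes commute with the impurity term.

**Proposition.** *Let $m=2$ and $S=\{\pm\alpha\}$. A protected field outside $F(\mathbb R\chi)$ exists if and only if $\alpha$ is a normal mode with $|\alpha|^2=2$. In the hierarchy, this means $\nu=2/(2p\pm1)$ at the Kane–Fisher point.*

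*Proof.* If $\alpha$ is a normal mode with $|\alpha|^2=2$, the neutral stress tensor is protected. If it is a normal mode with $|\alpha|^2\ge4$, Lemma 5a) gives $X\in F(\mathbb R\chi)$.

Otherwise, write $\alpha=\alpha'+\alpha''$, where $\alpha'$ spans $\mathfrak h_v$ and $\alpha''\neq0$. Then

$$O_\alpha(z)X=O_{\alpha'}(z)X\otimes\sum_{k\geq 0}\frac{z^k}{k!}\,\partial^k|\alpha''\rangle .$$

The states $\partial^k|\alpha''\rangle$ are linearly independent, so the residue vanishes only if $O_{\alpha'}(z)X$ has no pole.

Regard $X$ as a polynomial in the creation modes $x_n$ of the unit current along $\alpha'$. Up to an invertible power series, $O_{\alpha'}(z)X$ is $X(x_n-|\alpha'|z^{-n})$. This has no pole only if it is independent of $z$. The vectors $(z^{-1},\dots,z^{-n})$ span $\mathbb C^n$, so $X$ is invariant under all translations, and hence constant. ∎

**The symmetry and the spectrum**

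We use two results of Frenkel, Kac, Radul and Wang [10]:

- The simple vertex algebra $W_{1+\infty}$ at $c=m$ is the $U(m)$-invariant part of $m$ Weyl fermions. It equals $\widehat{U(1)}\otimes\mathcal W(\mathfrak{sl}_m)$.
- The fermionic Fock space is the sum of $R_{\mathbf n}\otimes L(\mathbf n)$ over integers $n_1\ge\dots\ge n_m$. Here $R_{\mathbf n}$ is the irreducible $U(m)$ representation of highest weight $\mathbf n$, and the $L(\mathbf n)$ are inequivalent irreducible $W_{1+\infty}$ modules.

Consider a Jain edge on which $S$ consists of roots and an active protected charge exists. By the theorem and the remark after its proof, the density lies in

$$F(\mathbb R\chi)\otimes\mathcal W(\mathfrak{sl}_m)=W_{1+\infty}\quad(c=m). \tag{5.2}$$

Moreover, (5.2) is the whole algebra of fields in $F$ that commute with the time-integrated tunnelling operators. One surviving charge thus brings with it the entire symmetry postulated in [3].

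The sectors of the edge are labelled by $\mathbf n\in\mathbb Z^m$ and have charge $\sum_in_i/(mp\pm1)$. The sectors of a given charge add up to a $\widehat{U(1)}$ Fock space times a level-one $SU(m)$ module. This is the same structure as for $m$ free fermions, apart from the value of the $U(1)$ weight. The space of states therefore decomposes as

$$\mathcal H=\bigoplus_{n_1\ge\dots\ge n_m}R_{\mathbf n}\otimes L(\mathbf n), \tag{5.3}$$

with the $U(1)$ weights rescaled, and with conjugate $SU(m)$ labels for the lower sign.

The integrated tunnelling operators act only on the factors $R_{\mathbf n}$, and the algebra (5.2) acts only on the factors $L(\mathbf n)$. The space of $SU(m)$ multiplets is $\bigoplus L(\mathbf n)$, with each ordered $\mathbf n$ occurring once. This is the Hilbert space of the minimal model of [3,4], including its reduced multiplicities.

**The other plateaus**

Nine observed fractions are left unexplained in [3]. Six of them have hierarchical states with three or more levels:

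| $\nu$ | $(p_1,\dots,p_m)$ |
|---|---|
| 5/7 | $(1,-2,2)$ |
| 7/11 | $(1,-2,-4)$ |
| 9/13 | $(1,-2,4)$ |
| 8/11 | $(1,-2,2,2)$ |
| 8/13 | $(1,-2,-2,2)$ |
| 10/17 | $(1,-2,-2,-4)$ |

By Corollary 2, these edges have no active protected charge of spin three or more, whatever the interactions. Their only protected charges are the electric charge, the energy, and functionals of a decoupled charge mode.

The other three are $4/5=(1,-4)$, $4/11=(3,4)$ and $4/13=(3,-4)$. They have the sine-Gordon charges when the charge mode decouples, but no protected neutral field.

Thus, within the hierarchy, no second generation of $W_{1+\infty}$ symmetries survives once all channels are connected by tunnelling.

## 6. Further developments

We have classified local conservation laws compatible with impurity tunnelling, and we have not computed the rates at which the others decay. This matters for the interpretation. By the theorem, tunnelling operators of higher dimension also break the symmetry of a Jain edge with $m\ge3$, although they are irrelevant at low energy [14,15]. What distinguishes the Jain fluids is that their elementary processes already connect all channels while preserving $W_{1+\infty}$.

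On other edges, keeping only the root processes can leave several disconnected blocks, each with its own Casimir algebra. This suggests reading the models with several congruence classes, proposed in [3], as approximate symmetries valid until the blocks equilibrate.

Two extensions lie outside our proof. One concerns conserved quantities that are not integrals of local densities. The other concerns non-Abelian edges, for which Lemmas 3 and 5 would have to be proved without explicit vertex operators.
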